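\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\sg}{\sigma}

\numberwithin{equation}{section}

\title{Maier's irregularities are sharp for sifted sets in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how often a count of sifted integers in a short interval lies far from its mean. In 2007 Granville and Soundararajan suggested that their lower bound for Maier-type irregularities of the primes might be best possible. We prove that it is almost surely best possible in the random sieve model of Banks, Ford and Tao. For the primes themselves we show, under a uniform Hardy--Littlewood conjecture and in a wide range of $H$, that an error $H^\theta$ with $1/2<\theta<1$ occurs in a proportion $\exp(-\Theta((\log H)^{1/(1-\theta)}))$ of the intervals of length $H$. The corresponding results for reduced residues and for squarefree numbers are unconditional.
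\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irregularities in counts of primes}

Let $\vartheta(x)=\sum_{p\le x}\log p$. We write
\[
\Delta(x,H)=\frac{\vartheta(x+H)-\vartheta(x)}{H}-1
\]
for the relative error in the prime number theorem on the interval $(x,x+H]$. This paper is about how large $\Delta(x,H)$ can be as $x$ runs over $(X,2X]$, and about how often it is large.

Typical values are understood under the Hardy--Littlewood conjectures. Gallagher \cite{Gal} obtained a Poisson law when $H\asymp\log X$, and Montgomery and Soundararajan \cite{MS} obtained a Gaussian law for longer intervals. If the Gaussian law also governed the extremes, then $|\Delta(x,H)|$ would never exceed $H^{-1/2}(\log X)^{O(1)}$.

Maier \cite{Mai} discovered that this is false: $\Delta(x,(\log x)^A)$ does not tend to $0$ for any fixed $A$. His method was developed further in \cite{HM,FGHM}, and the strongest result is due to Granville and Soundararajan \cite[Theorem 1.5]{GS}. Put $u=\log H/\log\log X$. They proved that if $u$ is large and $H\le\exp(c\sqrt{\log X/\log\log X})$, then $\Delta(x,H)$ takes values of both signs on $(X,2X)$ with
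\begin{equation}\label{eq:GS}
|\Delta(x,H)|\ge\Big(\frac{c}{u\log u}\Big)^u .
\end{equation}
They described this as ``perhaps best possible''.

A matching upper bound for the primes is far out of reach, since it would bound the gaps between primes by a power of $\log X$. The question can, however, be asked in a random model. We use the model of Banks, Ford and Tao \cite{BFT}, which satisfies the Hardy--Littlewood conjectures with power-saving error terms. Choose a residue class $a_p \bmod p$ uniformly and independently for each prime $p$. Let $z(t)$ be the largest prime for which $\prod_{p\le z(t)}(1-1/p)^{-1}\le\log t$, and set
\[
\cR=\{n\ge e^2:\ n\not\equiv a_p \bmod p\text{ for all }p\le z(n)\},
\]
\[
\Delta_\cR(x,H)=\frac{\log x}{H}\,\#\big(\cR\cap(x,x+H]\big)-1.
\]
For bounded $u$ the extremes of $\Delta_\cR$ are discussed in \cite[Section 2]{BFT}, following an observation of Koukoulopoulos, and Granville and Lumley \cite{GL} have made conjectures for the primes in that range. When $u$ grows, the errors in \eqref{eq:GS} become as small as a power of $H$, and we know of no earlier upper bound of this strength.

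Our first main result shows that \eqref{eq:GS} is the truth in this model.

\begin{thm}\label{thm:model}
Fix $0<\e\le1/20$. There are $c,C,u_0>0$ such that almost surely the following statements hold for all large integers $X$ and all integers $H$, the maxima being taken over integers $x\in(X,2X]$.

\emph{(i)} If $(\log X)^{u_0}\le H\le\exp((\log X)^{1/2-\e})$ and $u=\log H/\log\log X$, then
\[
\Big(\frac{c}{u\log u}\Big)^u\le\max_x|\Delta_\cR(x,H)|\le\Big(\frac{C}{u\log u}\Big)^u .
\]

\emph{(ii)} If $\exp((\log X)^{1/2-\e})\le H\le\sqrt X$, then $\max_x|\Delta_\cR(x,H)|\le H^{-1/2+5\e}$.
\end{thm}

So for $H=\exp((\log X)^\tau)$ the largest relative error is $H^{-\tau+o(1)}$ when $0<\tau<1/2$, while for $1/2\le\tau<1$ there is square-root cancellation in every interval.

For the primes we can find the frequency of such errors under the following hypothesis, which is of the type used in \cite{MS,BFT,Kup}. For a finite set $\cH\subset\Z$ occupying $\nu_p$ classes modulo $p$, let $\mathfrak S(\cH)=\prod_p(1-\nu_p/p)(1-1/p)^{-\#\cH}$.

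\begin{conj}[Uniform Hardy--Littlewood]\label{conj:HL}
For every $\e>0$ there is an $\eta>0$ such that
\[
\#\{n\le x:\ n+h\text{ is prime for all }h\in\cH\}=\mathfrak S(\cH)\int_2^x\frac{dt}{(\log t)^{\#\cH}}+O_\e(x^{1-\eta})
\]
whenever $H\ge3$, $\varnothing\ne\cH\subset[1,H]\cap\Z$ and $\#\cH\cdot\log H\le(\log x)^{1-\e}$.
\end{conj}

\begin{thm}\label{thm:primes}
Assume Conjecture \ref{conj:HL}. Fix $1/2<\theta<1$ and $\e>0$. There are $B,c_1,c_2>0$, depending only on $\theta$, such that if $X$ is large and $H$ is an integer with
\[
(\log X)^B\le H\le\exp\big((\log X)^{1-\theta-\e}\big),
\]
then the proportion of integers $n\in(X,2X]$ for which $|\vartheta(n+H)-\vartheta(n)-H|>H^\theta$ lies between
\[
\exp\big(-c_2(\log H)^{\frac1{1-\theta}}\big)\quad\text{and}\quad\exp\big(-c_1(\log H)^{\frac1{1-\theta}}\big).
\]
\end{thm}

Moments of fixed order, as in \cite{MS}, bound this proportion only by a fixed negative power of $H$. Tails in the Poisson regime, where $H$ is not much larger than $\log X$, have been studied by Kuperberg \cite{Kup} and Jha \cite{Jha}. The exponent $1-\theta$ in the range of $H$ cannot be increased, because a non-zero proportion is $\gg1/X$.

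\subsection{Reduced residues}

Both theorems come from an unconditional statement about sieves. For a positive integer $q$, let
\[
\Delta_q(n,H)=\frac{q}{\phi(q)H}\,\#\{1\le h\le H:\ (n+h,q)=1\}-1 .
\]
Montgomery and Vaughan \cite{MV} showed that each fixed moment of $\Delta_q(n,H)$, for $n$ uniform modulo $q$, is of at most Gaussian order once $H\ge q/\phi(q)$. On the other hand, if $q$ is the product of the primes up to $P$ and $u=\log H/\log P$, then the fundamental lemma of the sieve bounds $\Delta_q$ by roughly $(u\log u)^{-u}$, and errors of this size do occur; see \cite{FGHM} and \cite[Corollary 1.1]{GS}. We show that, outside a proportion $e^{-P}$ of the intervals, prime factors of $q$ larger than $P$ add nothing to this error.

\begin{thm}\label{thm:residues}
Fix $0<\e<1/2$. There are $c,C,u_0>0$ with the following property. Let $H\ge3$ be an integer, let $P\ge(\log H)^{2+\e}$, and suppose that $P\ge u_0$, $u=\log H/\log P\ge u_0$ and $\phi(q)/q\ge H^{-\e/20}$. Then
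\[
\frac1q\,\#\Big\{n\bmod q:\ |\Delta_q(n,H)|>\Big(\frac{C}{u\log u}\Big)^u\Big\}\le e^{-P}.
\]
If $q$ is divisible by every prime in $(\sqrt P,P]$, then also
\[
\frac1q\,\#\Big\{n\bmod q:\ |\Delta_q(n,H)|>\Big(\frac{c}{u\log u}\Big)^u\Big\}\ge e^{-2P}.
\]
\end{thm}

\subsection{Squarefrees}

Our proofs apply equally to the sieve by $m$-th powers of primes. Let $N_m(n,H)$ be the number of integers in $(n,n+H]$ that are $m$-free, that is, not divisible by the $m$-th power of any prime. Hall \cite{Hall} showed that $N_2(n,H)$ has variance of order $\sqrt H$, and Gorodetsky, Mangerel and Rodgers \cite{GMR} proved that it satisfies a central limit theorem. It is conjectured in \cite{GMRR} that
\begin{equation}\label{eq:GMRR}
N_2(n,H)=\frac{H}{\zeta(2)}+O_\e(H^{1/4+\e})\qquad\text{for } n^\e\le H\le n.
\end{equation}
The squarefrees are too thinly sifted to satisfy the hypotheses of \cite{GS}. We show that they have irregularities of Maier's type nevertheless, and we find their frequency.

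\begin{thm}\label{thm:squarefree}
Fix $m\ge2$ and $1/(2m)<\theta<1/m$, and put $\beta=1/(1-m\theta)$. There are $c_1,c_2,c_3>0$ such that, for every large integer $H$, the set of $n$ with
\[
\Big|N_m(n,H)-\frac H{\zeta(m)}\Big|>H^\theta
\]
has natural density between $\exp(-c_2(\log H)^\beta)$ and $\exp(-c_1(\log H)^\beta)$. This set meets $(X,2X]$ whenever $X\ge\exp(c_3(\log H)^\beta)$.
\end{thm}

The density exists by the work of Mirsky \cite{Mir}. For $m=2$ a Gaussian tail would predict the much smaller value $\exp(-cH^{2\theta-1/2})$. The last assertion gives errors of size $H^{(1-\tau)/2-o(1)}$ when $H=\exp((\log X)^\tau)$ and $0<\tau<1/2$, so \eqref{eq:GMRR} does not extend to intervals of that length.

\begin{rem}
All of our results concern the absolute value of the error. We do not treat the two signs separately, and we do not determine the best constants.
\end{rem}

\subsection{Notation and conventions}

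The letter $p$ denotes a prime, $\omega(d)$ is the number of prime factors of $d$, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. An interval $I$ always has the form $(a,b]$ with real endpoints, and $|I|$ is its length. For a random variable or random vector $F$ we put $\|F\|_k=(\E|F|^k)^{1/k}$, where $k$ need not be an integer. Constants may depend on the parameters described as fixed, but never on $k$ or on the set of sifting primes. We use Mertens' theorems and the inequality $\prod_{p\le P}p\le4^P$ without comment.

\subsection{The structure of the proof}

The lower bounds have the same source as Maier's. With probability about $e^{-P}$ the classes $a_p$ with $p\le P$ are all zero, and the sieve then reproduces the error in Legendre's formula. In Section \ref{sec:lower} we give a short proof that this error is large, for any prescribed $H$, once a suitable subset of the primes is chosen.

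The upper bounds are the main part of the paper. As in \cite{BFT}, we reveal the classes $a_p$ one prime at a time, which makes the normalized count a martingale. By Buchstab's identity the increment at $p$ is itself the error term of a sieve, on a progression of length $H/p$. We can therefore bound the increments by induction instead of trivially. This gives moments that grow like those of a random Euler product, and the argument resembles the usual proof of Bonami's inequality \cite{Bon}.

That argument treats each $a_p$ as if it were a random sign, and so loses a logarithm in the exponent. To recover it we must use that an increment is large for only a few of the $p$ values of $a_p$. We therefore run the induction for the mean square of the error over the progressions to a modulus $r$, for all $r$ at once. Keeping track of two norms in this way is in the spirit of the global hypercontractivity of \cite{KLLM}. The induction is closed by a deterministic estimate, Lemma \ref{lem:variance}, which saves a power of $r$ because the divisors in the sieve cannot concentrate in one class modulo $r$.

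\section{An inequality for moments}

In this section we state the moment inequality on which our upper bounds rest and collect the tools for its proof.

Fix an integer $m\ge1$. Let $\cP$ be a finite set of primes, and for $p\in\cP$ let the classes $a_p \bmod p^m$ be uniform and independent. Put
\[
\cS_\cP=\{n\in\Z:\ n\not\equiv a_p\bmod p^m\text{ for all }p\in\cP\},\qquad V(\cP)=\prod_{p\in\cP}(1-p^{-m}),
\]
\[
E_\cP(I)=\frac{\#(\cS_\cP\cap I)}{V(\cP)}-|I| .
\]

\begin{thm}\label{thm:moments}
Fix $m\ge1$ and $0<\delta<1/2$. Let $P$ be sufficiently large, and suppose that
\begin{equation}\label{eq:params}
\tfrac12+\delta\le\sg<1,\qquad \xi:=(1-\sg)\log P\ge1,\qquad k:=\frac{\xi P^\sg}{80}.
\end{equation}
Then for every $\cP$ and every interval $I$ of length $D^m$ with $D\ge1$,
\[
\|E_\cP(I)\|_k\le P^{C(m-1)}\exp\Big(\frac{Ce^\xi}{\xi}\Big)D^\sg+\frac{Ck\sqrt D}{V(\cP)},
\]
where $C$ depends only on $m$ and $\delta$.
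\end{thm}

Note that \eqref{eq:params} implies $\xi\le\log P$ and $2\le k\le P$.

\subsection{The fundamental lemma and other preliminaries}

We write $\Pi(\sg,y)=\prod_{p\le y}(1+p^{-\sg})$.

\begin{lem}\label{lem:primesum}
Let $0<\sg<1$ and $\xi=(1-\sg)\log y\ge1$. Then
\[
\sum_{y^{1/\xi}<p\le y}p^{-\sg}\ll\frac{e^\xi}{\xi},\qquad \Pi(\sg,y)\le y^{O(1)}\exp\big(O(e^\xi/\xi)\big).
\]
\end{lem}

\begin{proof}
For $j\ge1$ the primes with $j<(1-\sg)\log p\le j+1$ satisfy $p^{-\sg}\le e^{j+1}/p$ and $\sum1/p\ll1/j$. Summing over $j\le\xi$ gives the first bound. The second follows because $p^{-\sg}\le e/p$ for $p\le y^{1/\xi}$.
\end{proof}

\begin{lem}\label{lem:FL}
Let $m=1$, $2\le y\le D=|I|$ and $\cP\subset[1,y]$. For every choice of the classes $a_p$,
\[
E_\cP(I)\ll D^{1-1/\log y}+\sqrt D\log D .
\]
\end{lem}

\begin{proof}
We may assume $D\ge4$. The fundamental lemma of the sieve \cite[Theorem 18.11]{Kou} gives
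\[
\#(\cS_\cP\cap I)=DV(\cP)\big(1+O(s^{-s/2})\big)+O(y^s)\qquad(s\ge1).
\]
If $y\le\sqrt D$, take $y^s=\sqrt D$ and use $s^{-s/2}\ll e^{-2s}$ and $1/V(\cP)\ll\log D$. If $y>\sqrt D$, the claim is that $E_\cP(I)\ll D$. This follows from the first case, since discarding the primes above $\sqrt D$ does not decrease the count and changes $V(\cP)$ by a bounded factor.
\end{proof}

A prime for which $p^m$ exceeds $|I|$ removes at most one integer from $I$. Such primes can be handled by a standard comparison with the binomial distribution.

\begin{lem}\label{lem:large}
Let $|I|=D^m$ with $D\ge1$, and let $\cP^*=\cP\cap[1,D]$. For all $k\ge1$,
\[
\|E_\cP(I)-E_{\cP^*}(I)\|_k\ll\frac{k\sqrt D}{V(\cP)}.
\]
\end{lem}

\begin{proof}
Condition on the classes $a_p$ with $p\in\cP^*$. Let $N=\#(\cS_{\cP^*}\cap I)\le2D^m$, $S=\#(\cS_\cP\cap I)$ and $W=V(\cP\setminus\cP^*)$. The difference to be estimated is $(S-NW)/V(\cP)$.

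Sift by the remaining primes one at a time. If $n$ integers are left, they are distinct modulo $p^m$, so the prime $p$ removes one of them with probability $np^{-m}$ and otherwise removes none. For $x>0$, Bernoulli's inequality shows that the new count $n'$ satisfies
\[
\E\,x^{n'}=x^n\big(1+np^{-m}(x^{-1}-1)\big)\le\big(1+(1-p^{-m})(x-1)\big)^n .
\]
Iterating gives $\E\,x^S\le(1+W(x-1))^N$, which is the generating function of a binomial variable. Hence $\E\,e^{s(S-NW)}\le\exp(s^2N(1-W))$ for $|s|\le1$.

We have $1-W\ll D^{1-m}$, trivially if $m=1$ and by $1-W\le\sum_{p>D}p^{-m}$ if $m\ge2$. Taking $s=\pm D^{-1/2}$ gives $\E\exp(|S-NW|/\sqrt D)\ll1$, and so $\|S-NW\|_k\ll k\sqrt D$.
\end{proof}

\subsection{Adding one prime}

Let $r$ be squarefree with no prime factor in $\cP$, and let $|I|=(rD)^m$ with $D>0$. Let $E_\cP(I;r)$ be the function on $\Z/r^m\Z$ given by
\[
b\mapsto\frac{\#\{n\in\cS_\cP\cap I:\ n\equiv b\bmod r^m\}}{V(\cP)}-D^m .
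\]
We regard it as a random vector in the Euclidean space with norm $|f|^2=r^{-m}\sum_bf(b)^2$. For a given $k\ge2$ we set
\[
M_\cP(r,D)=\sup_{|I|=(rD)^m}\|E_\cP(I;r)\|_k .
\]
When $r=1$ this is the quantity to be bounded in Theorem \ref{thm:moments}. The next lemma is one step of a martingale inequality of Rosenthal type; compare \cite{Pin}.

\begin{lem}\label{lem:step}
Let $p\notin\cP$ and $p\nmid r$. Suppose that $B,t,\gamma>0$ satisfy
\[
M_\cP(r,D)\le B,\qquad 4M_\cP(r,D/p)\le tB,\qquad 4M_\cP(rp,D/p)\le\gamma tB .
\]
Then $M_{\cP\cup\{p\}}(r,D)\le(1+t)B$. If $t\le1/4$, then also
\begin{equation}\label{eq:step}
M_{\cP\cup\{p\}}(r,D)\le B\exp\Big(kt^2\big(\gamma^2e^{2kt}+(3/4)^k\big)\Big).
\end{equation}
For $\gamma=1$ the third hypothesis follows from the second.
\end{lem}

\begin{proof}
Fix $I$, let $F=E_\cP(I;r)$, and let $\E_p$ denote the average over $a_p$ alone. Let $Z(b)$ be the value of $E_\cP(I;rp)$ at the class that is $b \bmod r^m$ and $a_p \bmod p^m$. Then $\E_pZ=p^{-m}F$, and removing the class $a_p$ gives
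\[
E_{\cP\cup\{p\}}(I;r)=\frac{F-Z}{1-p^{-m}}=F+G,\qquad G:=-\frac{Z-\E_pZ}{1-p^{-m}} .
\]

Fix $a_p$ and substitute $n=a_p+p^mn'$. The variable $n'$ runs over an interval of length $(rD/p)^m$, the classes modulo $r^m$ are permuted, and the classes excluded by $\cP$ remain uniform and independent. Hence $\|Z\|_k\le M_\cP(r,D/p)$. We also have $\E_p|Z|^2=|E_\cP(I;rp)|^2$, so the last assertion of the lemma follows from Jensen's inequality. After dividing $F$ and $G$ by $B$, we obtain
\[
\|F\|_k\le1,\qquad\|G\|_k\le t,\qquad\big\|(\E_p|G|^2)^{1/2}\big\|_k\le\gamma t,\qquad\E_pG=0 .
\]
The first conclusion is now the triangle inequality.

The Hessian of $x\mapsto|x|^k$ has norm at most $k^2|x|^{k-2}$, so Taylor's formula gives
\[
|F+G|^k\le|F|^k+k|F|^{k-2}\langle F,G\rangle+\tfrac12k^2(|F|+|G|)^{k-2}|G|^2 .
\]
The middle term has mean zero. Considering separately the cases $|G|\le2t|F|$ and $|G|>2t|F|$, we see that
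\[
(|F|+|G|)^{k-2}|G|^2\le e^{2kt}|F|^{k-2}|G|^2+\Big(1+\frac1{2t}\Big)^{k-2}|G|^k .
\]
By H\"older's inequality $\E\big(|F|^{k-2}\,\E_p|G|^2\big)\le\gamma^2t^2$. The last term has mean at most $t^2(t+1/2)^{k-2}\le2t^2(3/4)^k$. Therefore
\[
\E|F+G|^k\le1+k^2t^2\big(\gamma^2e^{2kt}+(3/4)^k\big),
\]
and \eqref{eq:step} follows on taking $k$-th roots.
\end{proof}

\section{Estimates for variance in progressions}

In this section we prove the moment inequality when all the primes of $\cP$ are at most $P^{26/25}$. This is the range in which we need Lemma \ref{lem:step} with a small value of $\gamma$.

\subsection{A deterministic bound}

\begin{lem}\label{lem:variance}
Let $y\ge2$, $\cP\subset[1,y]$ and $1/2\le\sg<1$. Let $r\le D$ be squarefree with no prime factor in $\cP$, and let $|I|=(rD)^m$. For every choice of the classes $a_p$,
\[
|E_\cP(I;r)|\ll y^3\,\Pi(\sg,y)\,D^\sg r^{-(1-\sg)/5}.
\]
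\end{lem}

\begin{proof}
Write $\Pi=\Pi(\sg,y)$ and $Y=Dr^{1/5}$. In this proof $d$ runs over products of distinct primes of $\cP$. By Rankin's trick, at most $\Pi x^\sg$ such $d$ are $\le x$.

For an integer $n$, let $g(n)$ be the product of those $p\in\cP$ for which $n\equiv a_p\bmod p^m$. The indicator function of $\cS_\cP$ is $\sum_{d\mid g(n)}\mu(d)$, and
\[
\Big|\sum_{d\mid g(n),\ d>Y}\mu(d)\Big|\le\#\{d\mid g(n):\ Y<d\le Yy\}.
\]
This is trivial if $g(n)=1$. Otherwise fix a prime $p\mid g(n)$ and pair each $d\mid g(n)/p$ with $dp$; only pairs with $d\le Y<dp$ fail to cancel. Put
\[
\psi_d(b)=\#\{n\in I:\ n\equiv b\bmod r^m,\ d\mid g(n)\}-(D/d)^m .
\]
Summing over $n\equiv b \bmod r^m$ in $I$, and using $V(\cP)=\sum_d\mu(d)d^{-m}$, we find that
\begin{equation}\label{eq:trunc}
V(\cP)\,|E_\cP(I;r)(b)|\le2\sum_{d>Y}\Big(\frac Dd\Big)^m+\Big|\sum_{d\le Y}\mu(d)\psi_d(b)\Big|+\Big|\sum_{Y<d\le Yy}\psi_d(b)\Big| .
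\end{equation}
Since $Y\ge D$, the first sum is at most
\[
\sum_{d>Y}\frac Dd\le\Pi DY^{\sg-1}=\Pi D^\sg r^{-(1-\sg)/5}.
\]

The other two sums have the form $\Psi=\sum_{d\le Yy}c_d\psi_d$ with $|c_d|\le1$. Use the Fourier transform $\hat f(h)=r^{-m}\sum_bf(b)e(-hb/r^m)$. The integers $n\in I$ with $d\mid g(n)$ form a progression with difference $d^m$, so
\[
|\hat\psi_d(h)|\le w(hd^m),\qquad w(x):=\begin{cases}r^{-m}&\text{if }r^m\mid x,\\ r^{-m}\|x/r^m\|^{-1}&\text{otherwise.}\end{cases}
\]
As $(d,r)=1$ and $\sum_{x\bmod r^m}w(x)\ll\log2r$, it follows that
\begin{equation}\label{eq:l1}
\sum_{h\bmod r^m}|\hat\Psi(h)|\ll\Pi\,y\,Y^\sg\log2r .
\end{equation}
We claim that for every $h$,
\begin{equation}\label{eq:linf}
|\hat\Psi(h)|\ll\Pi\,y^2\,(Y/r)^\sg\,m^{\omega(r)}\log2r .
\end{equation}

This is clear for $h\equiv0$. Otherwise write $h/r^m=h'/q$ in lowest terms, and let $s\mid r$ be the product of the primes dividing $q$. We first count the $d\le Yy$ in a given class modulo $s$. At most one of them is $\le s$. Each of the others has a divisor $f$ with $s/y<f\le s$, because its prime factors are at most $y$. The cofactor $d/f$ is at most $Yy^2/s$, and it determines $f$ modulo $s$, hence $f$ itself. Since $s\le Y$, the class contains at most $2\Pi(Yy^2/s)^\sg$ values of $d$.

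A congruence $h'd^m\equiv x\bmod q$ has no solution if $q\mid x$, and otherwise confines $d$ to at most $m^{\omega(r)}$ classes modulo $s$. Moreover $q\le s^m$, so
\[
\sum_{x=1}^{q-1}\frac1{r^m\|x/q\|}\ll\frac q{r^m}\log2r\le\frac sr\log2r .
\]
Multiplying these three bounds and using $s^{1-\sg}/r\le r^{-\sg}$ proves \eqref{eq:linf}.

We have $m^{\omega(r)}(\log2r)^2\ll r^{1/10}$. Thus Parseval's identity, \eqref{eq:l1} and \eqref{eq:linf} give
\[
|\Psi|^2\ll\Pi^2y^3D^{2\sg}r^{-3\sg/5+1/10}\le\Pi^2y^3D^{2\sg}r^{-1/5}.
\]
The lemma follows from \eqref{eq:trunc}, since $1/V(\cP)\le y$ and $(1-\sg)/5\le1/10$.
\end{proof}

\subsection{Primes slightly larger than $P$}

\begin{prop}\label{prop:medium}
Assume \eqref{eq:params}, with $P$ large, and let $\cP\subset[1,P^{26/25}]$. If $r\le D$ is squarefree and has no prime factor in $\cP$, then
\[
M_\cP(r,D)\le P^{O(1)}\exp\big(O(e^\xi/\xi)\big)D^\sg r^{-(1-\sg)/10}.
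\]
\end{prop}

\begin{proof}
Let $y=P^{26/25}$, $\kappa=(1-\sg)/10$ and $K=P^{C_0}\exp(C_0e^\xi/\xi)$, where $C_0$ is a large constant. We first show that
\begin{equation}\label{eq:base}
M_\cP(r,D)\le KD^\sg r^{-\kappa}\qquad\text{if }\cP\subset[1,P],\text{ or }r\ge\sqrt D,\text{ or }D\le y^4.
\end{equation}
If $\cP\subset[1,P]$ this follows from Lemmas \ref{lem:variance} and \ref{lem:primesum}. In the other cases we apply these lemmas with the exponent $\sg_1=\sg+(1-\sg)/26$, for which $(1-\sg_1)\log y=\xi$. They give
\[
M_\cP(r,D)\le P^{O(1)}\exp\big(O(e^\xi/\xi)\big)D^\sg\,(D/r^5)^{(1-\sg)/26}.
\]
The last factor is at most $r^{-3(1-\sg)/26}\le r^{-\kappa}$ if $D\le r^2$, and at most $yr^{-\kappa}$ if $D\le y^4$. This proves \eqref{eq:base}.

Now put $\ell_p=32ke^{-\xi/10}p^{-2\sg}$. We prove by induction on $\#\cP$ that
\begin{equation}\label{eq:ind}
M_\cP(r,D)\le K\exp\Big(\sum_{p\in\cP,\ p>P}\ell_p\Big)D^\sg r^{-\kappa}
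\end{equation}
for all pairs $(r,D)$ as in the statement. By \eqref{eq:base} we may assume that the largest prime $p$ of $\cP$ exceeds $P$, that $r<\sqrt D$, and that $D>y^4$. Then $rp\le D/p$. So the induction hypothesis for $\cP'=\cP\setminus\{p\}$ applies to each of the pairs $(r,D)$, $(r,D/p)$ and $(rp,D/p)$.

Let $B$ be the right side of \eqref{eq:ind} for $\cP'$. The hypotheses of Lemma \ref{lem:step} hold for $\cP'$ with
\[
t=4p^{-\sg}\le\tfrac14,\qquad\gamma=p^{-\kappa}\le e^{-\xi/10}.
\]
Since $2kt\le\xi/10$, we have $\gamma^2e^{2kt}\le e^{-\xi/10}$. Also $(3/4)^k\le e^{-\xi/10}$. Hence \eqref{eq:step} gives $M_\cP(r,D)\le Be^{\ell_p}$, which is \eqref{eq:ind}.

Finally, by Chebyshev's bound and partial summation,
\begin{equation}\label{eq:tail}
k\sum_{p>x}p^{-2\sg}\ll\frac{\xi e^\xi}{\log P}\Big(\frac Px\Big)^{2\delta}\qquad(x\ge P).
\end{equation}
Therefore $\sum_{p>P}\ell_p\ll e^{9\xi/10}\ll e^\xi/\xi$, and the proposition follows from \eqref{eq:ind}.
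\end{proof}

\section{The moment inequality for general sets of primes}

We now add the remaining primes. Only $r=1$ is needed from here on.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Write $M^*_\cP(D)=M_{\cP\cap[1,D]}(1,D)$. By Lemma \ref{lem:large} it is enough to bound $M_\cP^*(D)$ by the first term in the theorem. Put $y_1=P^{4/\delta}$ and $K=P^{C_0(m-1)}\exp(C_0e^\xi/\xi)$, where $C_0$ is a large constant. We first define a parameter $y_0$ such that
\begin{equation}\label{eq:base2}
M^*_\cP(D)\le KD^\sg\qquad\text{if }1\le D\le y_1^2,\text{ or if }D\ge1\text{ and }\cP\subset[1,y_0].
\end{equation}

\smallskip
\noindent\textit{Case 1: $m\ge2$ or $e^\xi>(\log P)^2$.} Take $y_0=P^{26/25}$. In this case $K$ absorbs any fixed power of $P$; for $m=1$ this is because $\log P\le e^{\xi/2}\ll e^\xi/\xi$. So \eqref{eq:base2} follows from the trivial bound $M^*_\cP(D)\le2D^{m+1}$ and from Proposition \ref{prop:medium}.

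\smallskip
\noindent\textit{Case 2: $m=1$ and $e^\xi\le(\log P)^2$.} Take $y_0=P^{1/\xi}=e^{1/(1-\sg)}$. If $D\le y_1^2$, then $M_\cP^*(D)\ll D\le e^{8\xi/\delta}D^\sg$, trivially for $D<2$ and by Lemma \ref{lem:FL} with $y=D$ otherwise. If $D>y_1^2$ and $\cP\subset[1,y_0]$, then Lemma \ref{lem:FL} with $y=y_0$ gives $M^*_\cP(D)\ll D^\sg$. So \eqref{eq:base2} holds again.

\smallskip
For a large constant $C_1$, put
\[
t_p=\begin{cases}4p^{-\sg}&\text{if }p\le y_1,\\ C_1kp^{-\sg}\log p&\text{if }p>y_1,\end{cases}
\qquad
\ell_p=\begin{cases}0&\text{if }p\le y_0,\\ t_p&\text{if }y_0<p\le P,\\ 2kt_p^2e^{2kt_p}&\text{if }p>\max(y_0,P).\end{cases}
\]
As $y_1\ge P^8$, we have $t_p\le1/4$ for $p>P$ and $kt_p\le1$ for $p>y_1$. We prove by induction on $\#\cP$ that
\begin{equation}\label{eq:ind2}
M^*_\cP(D)\le K_\cP D^\sg\quad\text{for all }D\ge1,\qquad K_\cP:=K\exp\Big(\sum_{p\in\cP}\ell_p\Big).
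\end{equation}

By \eqref{eq:base2} we may assume that $D>y_1^2$ and that the largest prime $p$ of $\cP$ exceeds $y_0$. Let $\cP'=\cP\setminus\{p\}$. If $p>D$, then $M^*_\cP(D)=M^*_{\cP'}(D)$ and we are done. So let $p\le D$. Then $M^*_\cP(D)=M_\cP(1,D)$, and $M_{\cP'}(1,D)\le B:=K_{\cP'}D^\sg$.

If $p\le y_1$, then $D/p>p$, and so $M_{\cP'}(1,D/p)=M^*_{\cP'}(D/p)\le p^{-\sg}B$. If $p>y_1$, then Lemma \ref{lem:large} and the bound $1/V(\cP')\ll\log p$ give
\[
M_{\cP'}(1,D/p)\le M^*_{\cP'}(D/p)+O\big(k\sqrt{D/p}\,\log p\big)\ll k(\log p)p^{-\sg}B .
\]
In both cases $4M_{\cP'}(1,D/p)\le t_pB$. We apply Lemma \ref{lem:step} with $\gamma=1$, using its first conclusion if $p\le P$ and \eqref{eq:step} if $p>P$. This gives $M^*_\cP(D)\le Be^{\ell_p}$, which is \eqref{eq:ind2}.

It remains to check that $\sum_p\ell_p\ll e^\xi/\xi$. The primes $p>y_1$ contribute
\[
\ll P^3\sum_{p>y_1}\frac{(\log p)^2}{p^{1+2\delta}}\ll P^3y_1^{-\delta}\le1 .
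\]
In Case 1 the primes $y_0<p\le y_1$ have $kt_p\le1$, so by \eqref{eq:tail} they contribute $\ll e^\xi P^{-2\delta/25}\ll e^\xi/\xi$. In Case 2 the primes $y_0<p\le P$ contribute $\ll e^\xi/\xi$ by Lemma \ref{lem:primesum}. The primes $P<p\le y_1$ have $2kt_p\le\xi/10$, so by \eqref{eq:tail} they contribute $\ll\xi e^{11\xi/10}/\log P$. This is $\ll e^\xi/\xi$, since $\log P\ge e^{\xi/2}$ in Case 2.
\end{proof}

\section{Large errors in Legendre's formula}\label{sec:lower}

For a positive integer $H$ and a finite set of primes $\cQ$, let
\[
R(\cQ)=\frac{\#\{1\le h\le H:\ p^m\nmid h\text{ for all }p\in\cQ\}}{V(\cQ)}-H .
\]
When $m=1$, large values of such quantities were found in \cite{FGHM} and \cite[Section 3]{GS} by letting the length of the interval vary. We keep $H$ fixed and let $\cQ$ vary instead.

\begin{prop}\label{prop:lower}
Fix $m\ge1$ and $\e>0$. Let $H=D^m$ be an integer, and suppose that $u=\log D/\log P$ is sufficiently large and at most $\sqrt P$. If $m\ge2$, suppose also that $P\le u^{1/\e}$. Then there is a set $\cQ$ of primes in $(\sqrt P,P]$ such that
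\[
|R(\cQ)|\ge e^{-O(u)}T,\qquad\text{where } T:=D(u\log u)^{-u}.
\]
\end{prop}

\begin{proof}
Let $\eta=1/\log u$, and let $\cW$ be the set of primes in $(P^{1-\eta},P]$. With $d$ running over products of distinct primes of $\cW$, and $\{x\}$ denoting the fractional part, define the polynomial
\[
\Phi(\lambda)=\sum_d\mu(d)\lambda^{\omega(d)}\{H/d^m\}.
\]
Let $0\le\lambda\le1$, and form $\cQ$ by keeping each prime of $\cW$ independently with probability $\lambda$. By Legendre's formula, the mean of $V(\cQ)R(\cQ)$ is $-\Phi(\lambda)$. It is therefore enough to show that $\max_{[0,1]}|\Phi|\ge e^{-O(u)}T$.

Put $\xi=\log(u\log u)$ and $\sg=1-\xi/\log P\in(0,1)$, so that $D^\sg=T$ and $e^\xi/\xi\le u$. We have $\{H/d^m\}\le\min(1,(D/d)^m)\le(D/d)^\sg$, and the primes of $\cW$ exceed $P^{1/\xi}$. Hence Lemma \ref{lem:primesum} gives
\begin{equation}\label{eq:Phiup}
\max_{|\lambda|\le2}|\Phi(\lambda)|\le D^\sg\prod_{p\in\cW}(1+2p^{-\sg})\le e^{O(u)}T .
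\end{equation}

At $\lambda=-1$ all the terms of $\Phi$ are non-negative. We keep only those $d$ with $\omega(d)=j$, where $j=\lceil u/(1-\eta)\rceil=u+O(u/\log u)$. They satisfy $D<d\le P^j$, so
\[
\{H/d^m\}=(D/d)^m\ge P^{-(m-1)(j-u)}D/d\ge e^{-O(u)}D/d .
\]
Here we used $\log P\ll\log u$ when $m\ge2$. By the prime number theorem,
\[
\sum_{p\in\cW}\frac1p=-\log(1-\eta)+O\big((\log P)^{-2}\big)\ge\frac{3\eta}4 .
\]
Any $j$ primes of $\cW$ contribute at most $jP^{\eta-1}\le\eta/4$ to this sum. Choosing the prime factors of $d$ one at a time, we get
\begin{equation}\label{eq:Philow}
\Phi(-1)\ge e^{-O(u)}D\,\frac{(\eta/2)^j}{j!}\ge e^{-O(u)}T .
\end{equation}

Let $\alpha>0$ be the harmonic measure of the slit $[0,1]$ at the point $-1$ in the domain $\{|\lambda|<2\}\setminus[0,1]$. It is an absolute constant. The two-constants theorem \cite[Section 4.3]{Ran} states that
\[
|\Phi(-1)|\le\Big(\max_{[0,1]}|\Phi|\Big)^\alpha\Big(\max_{|\lambda|\le2}|\Phi|\Big)^{1-\alpha}.
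\]
The required bound now follows from \eqref{eq:Phiup} and \eqref{eq:Philow}.
\end{proof}

\section{Large deviations}

\subsection{Matching upper and lower bounds}

We now combine the results of the last two sections.

\begin{thm}\label{thm:twosided}
Fix $m\ge1$ and $0<\e<1/2$. There are $c,C,u_0>0$ with the following property. Let $H=D^m$ be an integer, and suppose that
\[
P\ge\max\big(u_0,(\log D)^{2+\e}\big),\qquad u=\frac{\log D}{\log P}\ge u_0,\qquad V(\cP)\ge D^{-\e/20}.
\]
If $m\ge2$, suppose also that $P\le u^{1/\e}$. Let $E=E_\cP((x,x+H])$ with $x\in\Z$, and let $T=D(u\log u)^{-u}$. Then
\begin{equation}\label{eq:upper}
\|E\|_k\le C^uT\qquad\text{for }1\le k\le\frac P{80u}.
\end{equation}
If $\cP$ contains all the primes in $(\sqrt P,P]$, then
\begin{equation}\label{eq:lower}
\PP(|E|>c^uT)\ge e^{-2mP}.
\end{equation}
\end{thm}

\begin{proof}
Take $\xi=\log(u\log u)$ and $\sg=1-\xi/\log P$, so that $D^\sg=T$ and $e^\xi/\xi\le u$. Since $u\log u\le\log D\le P^{1/(2+\e)}$, we have $\sg\ge1/2+\e/5$. Theorem \ref{thm:moments} therefore applies, with a moment of order $\xi P^\sg/80\ge P/(80u)$. Its first term is at most $e^{O(u)}T$. Its second term is $\ll D^{1/u+1/2+\e/20}\le T$. This proves \eqref{eq:upper}.

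The law of $E$ does not depend on $x$, so for \eqref{eq:lower} we take $x=0$. Let $\cQ$ be given by Proposition \ref{prop:lower}. Then $|R(\cQ)|\ge2$, because $T\ge P^{u/2}$. The event that $a_p=0$ for all $p\in\cQ$ has probability at least $4^{-mP}$. Conditionally on this event, the mean of $E$ is $R(\cQ)$. Since $|E|\le D^{m+1}$ always, the conditional probability that $|E|>|R(\cQ)|/2$ is at least $D^{-m-1}$. Finally $\log D\le\sqrt P$, so $4^{-mP}D^{-m-1}\ge e^{-2mP}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:residues}]
Take $m=1$, let $\cP$ be the set of primes dividing $q$, and let $a_p=-n$ with $n$ uniform modulo $q$. Then $E_\cP((0,H])=H\Delta_q(n,H)$. Markov's inequality and \eqref{eq:upper} with $k=P/(80u)$ give $\PP(|E|>(e^{80}C)^uT)\le e^{-P}$. The second assertion is \eqref{eq:lower}.
\end{proof}

To study a deviation $H^\theta$, with $1/(2m)<\theta<1/m$ fixed, we put $\beta=1/(1-m\theta)>2$ and choose
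\begin{equation}\label{eq:Pchoice}
P=(A\log D)^\beta
\end{equation}
for a constant $A>0$. As $H\to\infty$ we have $u\log u\sim\beta^{-1}\log D$, while $H^\theta=DP^{-u/\beta}=D(A\log D)^{-u}$. Hence
\begin{equation}\label{eq:T}
T=(A\beta+o(1))^uH^\theta .
\end{equation}
We will apply Theorem \ref{thm:twosided} with $\e$ replaced by a number $\e_0=\e_0(m,\theta)$ such that $2+\e_0<\beta<1/\e_0$. Its hypotheses on $P$ and $u$ then hold for large $H$, and its constants $c$ and $C$ do not depend on $A$.

\subsection{An application to squarefrees}

\begin{proof}[Proof of Theorem \ref{thm:squarefree}]
Let $\cP$ be the set of primes up to $z=\exp((\log H)^{\beta+1})$, so that $V(\cP)=1/\zeta(m)+O(1/z)$ and $V(\cP)>1/2$. The integers $n$ for which $(n,n+H]$ contains a multiple of $p^m$ for some $p>z$ have upper density $O(H/z)$, which is negligible. For all other $n$ we have
\[
N_m(n,H)-\frac H{\zeta(m)}=V(\cP)E+O(1),
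\]
where $E=E_\cP((0,H])$ is formed with $a_p=-n$. It is therefore enough to bound $\PP(|E|>H^\theta/2)$ from above and $\PP(|E|>4H^\theta)$ from below.

If $A$ is small, then \eqref{eq:upper} and \eqref{eq:T} give $\|E\|_k\le4^{-u}H^\theta$ for $k=P/(80u)$. So the first probability is at most $e^{-ku}=e^{-P/80}$. If $A$ is large, then $c^uT\ge2^uH^\theta$, so by \eqref{eq:lower} the second probability is at least $e^{-2mP}$. In both cases $P\asymp(\log H)^\beta$.

For the last assertion take $A$ large. By Proposition \ref{prop:lower} and \eqref{eq:T} there is a set $\cQ$, with product $Q\le4^P$, such that $|R(\cQ)|\ge2^uH^\theta$. If $c_3$ is large, then $X\ge Q^{2m}H^2$. Following Maier, we average over the multiples $n$ of $Q^m$ in $(X,2X]$.

Let $1\le h\le H$. If $p^m\mid h$ for some $p\in\cQ$, then $n+h$ is never $m$-free. Otherwise the proportion of $n$ for which $n+h$ is $m$-free equals
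\[
\sum_{\substack{d\le(3X)^{1/m}\\(d,Q)=1}}\mu(d)\Big(\frac1{d^m}+O\Big(\frac{Q^m}X\Big)\Big)=\frac1{\zeta(m)V(\cQ)}+O\Big(\frac{Q^m}{\sqrt X}\Big).
\]
Summing over $h$, we see that $N_m(n,H)-H/\zeta(m)$ has mean $R(\cQ)/\zeta(m)+O(1)$. Hence it exceeds $H^\theta$ in absolute value for some $n$.
\end{proof}

\section{Primes}

In this section $m=1$, and $\cP_t$ denotes the set of primes up to $z(t)$. By Mertens' theorem $z(t)=t^{e^{-\gamma_0}+o(1)}$, where $\gamma_0$ is Euler's constant, so $z(t)\ge\sqrt t$ for large $t$. The definition of $z(t)$ then gives
\begin{equation}\label{eq:V}
V(\cP_t)\log t=1+O(t^{-1/2}).
\end{equation}

\subsection{The random sieve model}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $P=\log X$. We start with two tail bounds, valid for any $\cP$ with $V(\cP)\ge1/(2\log X)$ and any interval $I$ of length $H$ with integer endpoints.

If $H$ is in the range of (i) and $u_0$ is large, then Theorem \ref{thm:twosided} applies. Markov's inequality with $k=P/(80u)$ gives
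\begin{equation}\label{eq:m1}
\PP\Big(|E_\cP(I)|>H\Big(\frac{e^{400}C}{u\log u}\Big)^u\Big)\le X^{-5}.
\end{equation}
If $\log H\ge(\log X)^{1/2-\e}$, we apply Theorem \ref{thm:moments} with $\sg=1/2+2\e$. Here $e^\xi=(\log X)^{1/2-2\e}=o(\log H)$ and $k\ge(\log X)^{1/2+2\e}$. So $\|E_\cP(I)\|_k\le H^{1/2+3\e}$ for large $X$, and
\begin{equation}\label{eq:m2}
\PP\big(|E_\cP(I)|>H^{1/2+4\e}\big)\le H^{-\e k}\le X^{-5}.
\end{equation}

Since $z(t)$ is non-decreasing, we have
\begin{equation}\label{eq:sandwich}
\cS_{\cP_{x'}}\cap(x,x']\subset\cR\cap(x,x']\subset\cS_{\cP_x}\cap(x,x'].
\end{equation}
For $x\in(X,2X]$, $H\le\sqrt X$ and $I=(x,x+H]$, this and \eqref{eq:V} give
\[
|\Delta_\cR(x,H)|\le\frac2H\max\big(|E_{\cP_x}(I)|,|E_{\cP_{x+H}}(I)|\big)+O(X^{-1/2}).
\]
The last term is $O(1/H)$, which is negligible in both (i) and (ii). Summing \eqref{eq:m1} and \eqref{eq:m2} over $x$ and $H$, we see that the upper bounds in the theorem fail for a given $X$ with probability $O(X^{-3})$. By the Borel--Cantelli lemma they hold almost surely for all large $X$.

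For the lower bound in (i) we use a Maier matrix. Apply Proposition \ref{prop:lower} with $P/10$ in place of $P$. This multiplies $u$ by $1+O(1/\log P)$, and so changes $(u\log u)^{-u}$ by a factor $e^{O(u)}$. We obtain a non-random set $\cQ$, with product $Q\le4^{P/10}\le X^{1/7}$, such that
\[
V(\cQ)\gg1,\qquad|R(\cQ)|\ge e^{-O(u)}H(u\log u)^{-u}\ge1 .
\]
Let $x_0$ be the integer in $(X,X+Q]$ with $x_0\equiv a_p\bmod p$ for all $p\in\cQ$. Put $J=\lfloor X^{1/3}\rfloor$ and $x_j=x_0+jQ$ for $0\le j<J$. The integers $x_j+h$ with $1\le h\le H$ all lie in $(X,X+\sqrt X]$.

If $(h,Q)>1$, then no $x_j+h$ lies in $\cR$. Suppose that $(h,Q)=1$, let $t\in\{X,X+\sqrt X\}$, and condition on the classes $a_p$ with $p\in\cQ$. The condition $x_j+h\in\cS_{\cP_t}$ then sifts $j$ by one uniform and independent class modulo each $p\in\cP_t\setminus\cQ$. We apply \eqref{eq:m2} to this sieve, with $J$ in place of $H$. Together with \eqref{eq:V} and \eqref{eq:sandwich}, it shows that with probability $1-O(X^{-5})$,
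\[
\#\{0\le j<J:\ x_j+h\in\cR\}=\frac{J}{V(\cQ)\log X}\big(1+O(X^{-1/12})\big).
\]
By the Borel--Cantelli lemma, this holds almost surely for all large $X$, all $H$ in the range of (i), and all such $h$. Summing over $h$ gives
\[
\frac1J\sum_{0\le j<J}\Delta_\cR(x_j,H)=\frac{R(\cQ)}H+O(X^{-1/12}).
\]
The error term is $o(1/H)$, so $|\Delta_\cR(x_j,H)|\ge|R(\cQ)|/(2H)$ for some $j$.
\end{proof}

\subsection{Primes under the Hardy--Littlewood conjecture}

As observed in \cite{BFT}, the Hardy--Littlewood conjecture says that the primes have the same correlations as the random sieve. We use this to transfer moments.

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $\beta=1/(1-\theta)$, choose $P$ as in \eqref{eq:Pchoice} with $D=H$, and take $B=40/\e_0$. Then $V(\cP_t)\ge H^{-\e_0/20}$ for $X\le t\le2X$. Put $Z(n)=\vartheta(n+H)-\vartheta(n)-H$, and let $l$ be an even integer with
\begin{equation}\label{eq:l}
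\frac P{320u}\le l\le\frac P{80u}.
\end{equation}
Since $\beta>2$, for large $X$ we have
\begin{equation}\label{eq:size}
l\log H\le P\log P\le(\log X)^{1-\e\beta+o(1)}\le(\log X)^{1-\e}.
\end{equation}

We may assume that $\eta\le1/2$ in Conjecture \ref{conj:HL}. Split $(X,2X]$ into blocks $(x,x']$ of length $\asymp X^{1-\eta/2}$. Fix a block, and write $V=V(\cP_x)$ and $E=E_{\cP_x}((0,H])$. By \eqref{eq:V}, $V\log t=1+O(X^{-\eta/2})$ for $x\le t\le x'+H$.

Let $\cH\subset[1,H]$ have $j\le l$ elements. They are distinct modulo every prime $p>z(x)$, so
\[
\mathfrak S(\cH)V^j=\PP(\cH\subset\cS_{\cP_x})\prod_{p>z(x)}\frac{1-j/p}{(1-1/p)^j}=\PP(\cH\subset\cS_{\cP_x})\Big(1+O\Big(\frac{j^2}{\sqrt X}\Big)\Big).
\]
By \eqref{eq:size} we may apply Conjecture \ref{conj:HL} at $x$ and at $x'$. It follows that the proportion of $n$ in the block for which $n+h$ is prime for all $h\in\cH$ is
\[
\PP(\cH\subset\cS_{\cP_x})+O(X^{-\eta/3}).
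\]

On the block we have $Z(n)=Z'(n)+O(1)$, where
\[
Z'(n)=\sum_{1\le h\le H}\big(V^{-1}\mathbf 1_{n+h\text{ prime}}-1\big).
\]
Expanding the $l$-th power, we find that the mean of $Z'(n)^l$ over the block is
\[
\E\,E^l+O\big((2H/V)^lX^{-\eta/3}\big)=\E\,E^l+O(1),
\]
by \eqref{eq:size} and the bound $1/V\le H$. So the $L^l$ norm of $Z$ on the block is $\|E\|_l+O(1)$.

By Theorem \ref{thm:twosided}, $e^{-2P/l}c^uT\le\|E\|_l\le C^uT$, and here $P/l\le320u$. We insert \eqref{eq:T} and combine the blocks. For $n$ uniform in $(X,2X]$ and every even $l$ satisfying \eqref{eq:l}, this gives
\begin{equation}\label{eq:Z}
(c'A)^uH^\theta\le\|Z\|_l\le(C'A)^uH^\theta,
\end{equation}
where $c',C'>0$ depend only on $\theta$.

Take $A=1/(eC')$. By Markov's inequality, $\PP(|Z|>H^\theta)\le e^{-ul}\le e^{-P/320}$. Next take $A=2/c'$, and choose an even $l$ such that both $l$ and $2l$ satisfy \eqref{eq:l}. By \eqref{eq:Z} and the Paley--Zygmund inequality,
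\[
\PP(|Z|>H^\theta)\ge\PP\big(Z^l>\tfrac12\E\,Z^l\big)\ge\frac14\Big(\frac{\|Z\|_l}{\|Z\|_{2l}}\Big)^{2l}\ge\frac14\Big(\frac{c'}{C'}\Big)^{2ul}\ge e^{-O(P)}.
\]
In both cases $P\asymp(\log H)^{1/(1-\theta)}$, and the theorem follows.
\end{proof}

\end{document}
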